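# A short proof of the K-moduli theorem for Fano threefolds of family 3.11

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheltsov, Kaloghiros, Śmiech and Zhao identified the K-moduli space of the Mori–Mukai family 3.11 with a GIT quotient. We give a simpler proof of their full theorem. We test K-semistability on the limit of $\mathbb P^3$ instead of on the limit Fano threefold. A single volume estimate then excludes all unwanted degenerations, with no K3 surfaces and no classification of space curves. We also reduce the variation of GIT to that of a binary quartic with a marked point.

## 1. Introduction

We work over $\mathbb C$. Let $P\subset\mathbb P^{19}\times\mathbb P^3$ be the variety of pairs
$$b=([u_0Q_0+u_1Q_1],\,p),\qquad Q_0(p)=Q_1(p)=0,$$
where $Q_0,Q_1$ are quadratic forms on $\mathbb C^4$. It is a $\mathbb P^{17}$-bundle over $\mathbb P^3$. Put
$$C_b=\{Q_0=Q_1=0\}\subset\mathbb P^3,\qquad Y_b=\{u_0Q_0+u_1Q_1=0\}\subset\mathbb P^1\times\mathbb P^3,\qquad \ell_p=\mathbb P^1\times\{p\}.$$
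If $C_b$ is a curve, then $Y_b=\mathrm{Bl}_{C_b}\mathbb P^3$. Family 3.11 consists of the threefolds $\mathrm{Bl}_{\ell_p}Y_b$ with $C_b$ a smooth curve. We call $p$ an *inflection point* if some plane meets $C_b$ at $p$ with multiplicity $4$.

Let $\xi,\eta$ be the hyperplane classes of $\mathbb P^{19}$ and $\mathbb P^3$. Put
$$G=\mathrm{PGL}_2\times\mathrm{PGL}_4,\qquad M(t)=P/\!/_{\xi+t\eta}\,G.$$
In particular $M(0)=\mathbb P^{19}/\!/G$. We write $M(t_1,t_2)$ for the common quotient on a chamber $(t_1,t_2)$.

Let $\mathcal M^K_{3,28}$ be the stack of K-semistable $\mathbb Q$-Fano threefolds of volume $28$. Let $\mathcal M^K_{3.11}$ be its reduced irreducible component whose general point belongs to family 3.11.

**Theorem** ([CKSZ, Theorems 1.1 and 1.2]).

1. *Every member of $\mathcal M^K_{3.11}$ is K-stable. It has the form $\mathrm{Bl}_{\ell_p}Y$, where $Y=\mathrm{Bl}_C\mathbb P^3$ for a $(2,2)$-complete intersection curve $C\ni p$, and $Y$ is smooth along $\ell_p$.*

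2. *$\mathcal M^K_{3.11}$ is a smooth Deligne–Mumford stack and a connected component of $\mathcal M^K_{3,28}$. Its good moduli space is normal with quotient singularities.*

3. *This good moduli space is naturally isomorphic to $M(\tfrac5{21})=M(0,\tfrac27)$. The wall-crossing diagram is*
$$\mathbb P^1\cong M(0)\xleftarrow{\ \phi\ }M(0,\tfrac27)\xrightarrow{\ \iota\ }M(\tfrac27)\xleftarrow{\ \psi\ }M(\tfrac27,\tfrac13)\longrightarrow M(\tfrac13)=\operatorname{Spec}\mathbb C.$$
*Here $\phi$ is generically a $\mathbb P^1$-fibration, $\iota$ contracts the curve on which $p$ is an inflection point, and $\psi$ is an isomorphism.*

4. *For a $(2,2)$-complete intersection curve $C\ni p$, the threefold $\mathrm{Bl}_{\ell_p}\mathrm{Bl}_C\mathbb P^3$ is K-semistable if and only if it is K-stable, if and only if the following holds:*

   $(*)$ *$C$ is integral with at worst nodes, or is a twisted cubic and a line meeting in two nodes; and $p$ is a smooth point of $C$ on a component of degree at least $3$.*

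   *In that case the threefold has at worst ordinary double points.*

### Previous work

Fujita [F23] found one K-stable member of the family. To my knowledge, the only earlier proof of the Theorem is that of [CKSZ]. It uses the moduli continuity method of Mabuchi–Mukai and Odaka–Spotti–Sun, as developed in [LX, LZ].

The hard step is to identify the K-semistable limits. In [CKSZ], anticanonical K3 surfaces are first used to map a model of the limit to $\mathbb P^3$. The possible limit curves are then listed using the Hilbert scheme of elliptic quartics, and excluded by separate arguments. These arguments use Liu's sharp local volume bounds [L25], Noether–Lefschetz divisors in moduli of K3 surfaces, and the deformation theory of Fano–K3 pairs [KLPZ].

### What is new

We keep the continuity method, but use none of the ingredients in the last paragraph and no result of [CKSZ]. There are three new steps.

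- **Proposition 3.** A birational morphism to $\mathbb P^3$ specializes to a birational map in every K-semistable degeneration of volume at least $19$. The proof applies the Fujita–Liu volume argument to the ample model of the hyperplane class, so this class need not be shown to be nef on the limit.
- **Proposition 4.** One inequality shows that the limit pencil of quadrics has no fixed divisor. This identifies the limit threefold.
- **Proposition 6.** The quotients $M(t)$ are quotients of $\mathbb P^4\times\mathbb P^1$ by $\mathrm{SL}_2$. The walls are then read off from weighted points on a line.

Several ideas are borrowed. The hypersurface model of §2 appears in [CKSZ]. Their appendix destabilizes one explicit threefold by a plane, which suggested Proposition 4. The counting argument in Lemma 2 is that of [F18, L18]; related bounds along minimal model programs appear in [HQZ]. The use of index-one covers follows [LX]. The covariants in §4 are classical; see [AKM].

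### Standard results used

**(A) Valuative criterion** [F19, Li]. If $X$ is a K-semistable $\mathbb Q$-Fano threefold and $E$ is a prime divisor over $X$ with log discrepancy $A_X(E)$, then
$$\int_0^\infty\operatorname{vol}(-K_X-uE)\,du\le A_X(E)\,(-K_X)^3.$$

**(B) Local volumes.** For a klt threefold point $q\in V$, put $\widehat{\operatorname{vol}}(q,V)=\inf_EA_V(E)^3\operatorname{vol}_q(E)$. Here $E$ runs over the prime divisors with centre $q$, and
$$\operatorname{vol}_q(E)=\lim_m 6m^{-3}\dim\mathcal O_{V,q}/\{\operatorname{ord}_E\ge m\}.$$
At a singular point $\widehat{\operatorname{vol}}\le16$ [LX, Theorem 1.3(1)]. A finite Galois cover of germs that is étale in codimension one multiplies $\widehat{\operatorname{vol}}$ by its degree [XZ, Theorem 1.3].

**(C) K-moduli** [Xu]. The stack $\mathcal M^K_{3,28}$ is algebraic of finite type. K-semistability is open in $\mathbb Q$-Gorenstein families of $\mathbb Q$-Fano varieties. A K-semistable family over a punctured curve extends to a K-semistable family after a finite base change. A K-semistable variety that is not K-stable has a K-semistable specialization, possibly itself, with infinite automorphism group.

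**(D) The Paul–Tian criterion** [PT]. Let $\pi$ be a flat projective family of three-dimensional Gorenstein schemes over a smooth projective base, with $-K_\pi$ relatively ample, and equivariant for a reductive group. Its CM line bundle has class $-\pi_*(-K_\pi)^4$. If this class is ample, then every point with K-semistable fibre is GIT semistable for it. (The Hilbert–Mumford weights are positive multiples of Donaldson–Futaki invariants.)

**(E) Non-emptiness** [F23, Theorem 1.1]. Some smooth member of family 3.11 is K-stable. This is also the starting point of [CKSZ].

Other textbook results are cited where they are used.

## 2. A family of hypersurfaces

Put $Z_p=\mathbb P^1\times\mathrm{Bl}_p\mathbb P^3$, and let $F$ be the exceptional divisor. The toric fourfold $Z_p$ maps to $\mathbb P^1$, to $\mathbb P^2$ (by projection from $p$), and to $\mathbb P^3$. Let $H_i$ be the hyperplane class pulled back from $\mathbb P^i$, so $H_2=H_3-F$. On $\mathrm{Bl}_p\mathbb P^3$ we have
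$$H_2^3=0,\qquad H_2^2H_3=H_2H_3^2=H_3^3=1.$$
The class $L=H_1+H_2+H_3$ is ample, with $-K_{Z_p}=2L$ and $L^4=28$.

The fibre of $P$ over $p$ is the linear system $|L|$. So every $b\in P$ defines a divisor $X_b\subset Z_p$, with $-K_{X_b}=L|_{X_b}$. If $C_b$ is a curve and the two quadrics are not both singular at $p$, then $X_b=\mathrm{Bl}_{\ell_p}Y_b$.

**Lemma 1.** *If $X_b$ is a K-semistable $\mathbb Q$-Fano variety, then $b$ is GIT semistable for $t=\frac5{21}$.*

*Proof.* The $Z_p$ are the fibres of $\mathbb P^1\times\mathrm{Bl}_{\rm diag}(\mathbb P^3\times\mathbb P^3)\to\mathbb P^3$. Let $\pi$ be the pullback of this family to $P$. The universal divisor has class $L+\xi$ and relative anticanonical class $L-\xi$. So its CM class is
$$-\pi_*\big((L-\xi)^4(L+\xi)\big)=3\cdot28\,\xi-\pi_*L^5.$$
We have $H_3|_F=\eta$ and $\pi_*(H_1F^3)=1$. Also $\pi_*(H_1F^4)=4\eta$, the first Chern class of the normal bundle of the diagonal. Hence
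$$\pi_*L^5=5\,\pi_*\big(H_1(2H_3-F)^4\big)=5(-8\eta+4\eta)=-20\eta.$$
The CM class is the ample class $84\xi+20\eta$, and (D) applies. ∎

## 3. K-semistable limits

In this section $m$ is a sufficiently divisible positive integer. We view sections of $-mK$ as rational tensors, so they can be compared on birational varieties.

**Lemma 2.** *Let $X$ be a K-semistable $\mathbb Q$-Fano threefold of volume $d$, and put $R_m=H^0(X,-mK_X)$. Let $V$ be a projective klt threefold birational to $X$ such that $R_m\subset H^0(V,-mK_V)$. For a prime divisor $E$ over $V$ and $u\ge0$, put*
$$\nu_E(u)=\lim_m 6m^{-3}\dim\{\sigma\in R_m:\operatorname{ord}_E(\operatorname{div}_V\sigma)\ge mu\}.$$
*Then $\nu_E$ is continuous, $\nu_E^{1/3}$ is concave where it is positive, and*
$$\int_0^\infty\nu_E(u)\,du\le d\,A_V(E).\tag{1}$$
*Moreover, $\widehat{\operatorname{vol}}(q,V)\ge27d/64$ for every closed point $q\in V$.*

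*Proof.* Let $e$ be the order of the tensor $\sigma\ne0$ along $E$ on a common resolution. By the definition of log discrepancy,
$$\operatorname{ord}_E(\operatorname{div}_V\sigma)=e+m(A_V(E)-1),$$
and likewise for $X$. Therefore
$$\operatorname{ord}_E(\operatorname{div}_V\sigma)=\operatorname{ord}_E(\operatorname{div}_X\sigma)+mc,\qquad c=A_V(E)-A_X(E).$$
Since $|-mK_X|$ is free, a general $\sigma$ shows that $c\ge0$. Thus $\nu_E(u)=d$ for $u\le c$, and $\nu_E(u)=\operatorname{vol}(-K_X-(u-c)E)$ for $u\ge c$. Now (1) follows from (A). Continuity and concavity are standard properties of the volume [La, Theorems 2.2.44 and 11.4.9].

If $E$ has centre $q$, counting conditions at $q$ gives $\nu_E(u)\ge d-\operatorname{vol}_q(E)u^3$. Integrating up to the zero of the right side and using (1), we get
$$\tfrac34\big(d/\operatorname{vol}_q(E)\big)^{1/3}\le A_V(E).$$
This is the last assertion. ∎

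Let $(T,0)$ be a smooth pointed affine curve, which we shrink around $0$ when needed. Let $\varpi$ be a local parameter at $0$, and put $T^\circ=T\setminus\{0\}$.

**Proposition 3.** *Let $\mathcal X\to T$ be a $\mathbb Q$-Gorenstein family of $\mathbb Q$-Fano threefolds whose central fibre $X$ is K-semistable of volume $d\ge19$. Let $\mathcal X|_{T^\circ}\to\mathbb P^3\times T^\circ$ be a birational morphism over $T^\circ$. After a change of coordinates in $\mathrm{PGL}_4(\mathbb C(T))$, the map $\mathcal X\dashrightarrow\mathbb P^3\times T$ is an isomorphism at the generic point of $X$.*

*Proof.* **Step 1: the ample model.** By inversion of adjunction [KM, Theorem 5.50], the pair $(\mathcal X,X)$ is plt. In particular $\mathcal X$ is klt and Fano over $T$, so the section ring of every Weil divisor on it is finitely generated. (Apply [BCHM, Corollary 1.3.2] to a small $\mathbb Q$-factorialization.)

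Take the closure in $\mathcal X$ of the pullback of a hyperplane. It is big, so its ample model is a birational map $\mathcal X\dashrightarrow\mathcal V$ that extracts no divisor. Here $\mathcal V$ is normal and projective over $T$, and $\mathcal V|_{T^\circ}=\mathbb P^3\times T^\circ$. The hyperplane extends to an ample $\mathbb Q$-Cartier Weil divisor $\mathcal H$ on $\mathcal V$.

Since no divisor is extracted, the central fibre $V$ of $\mathcal V$ is the birational transform of $X$. It is integral, and $\mathcal X\dashrightarrow\mathcal V$ is an isomorphism at the generic point of $X$. We have $K_{\mathcal V}\sim-4\mathcal H$, because this holds over $T^\circ$ and $V$ is principal.

**Step 2: Lemma 2 applies to $V$.** Choose a general effective $\Delta\sim_{\mathbb Q}-K_{\mathcal X}$ with small coefficients, so that $(\mathcal X,X+\Delta)$ is plt. There is a rational $m$-canonical form $\omega$ with divisor $-m(X+\Delta)$ on $\mathcal X$. Its divisor on $\mathcal V$ is $-m(V+\Delta_{\mathcal V})$, where $\Delta_{\mathcal V}$ is the pushforward of $\Delta$.

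For both pairs, the log discrepancy of a divisor $E$ equals $1+\operatorname{ord}_E(\omega)/m$. So $(\mathcal V,V+\Delta_{\mathcal V})$ is plt, and hence so is $(\mathcal V,V)$. Therefore $V$ is normal and klt [KM, 5.50 and 5.51].

By Serre vanishing, a section of $-mK_X$ lifts to a section of $-mK_{\mathcal X/T}$. The lift is regular on $\mathcal V$, since no divisor is extracted. Restricting it to $V$ gives $R_m\subset H^0(V,-mK_V)$. By Lemma 2,
$$\widehat{\operatorname{vol}}(q,V)\ge27\cdot19/64>8\qquad\text{for all }q\in V.$$

**Step 3: $\mathcal H$ is Cartier.** Suppose that $\mathcal H$ has index $n\ge2$ at $q\in V$. Let $(\tilde q\in\tilde{\mathcal V})\to(q\in\mathcal V)$ be its index-one cover [KM, 5.19]. This is a $\mu_n$-torsor over the smooth locus of $\mathcal V$, which contains $\mathcal V\setminus V$ and the smooth locus of $V$.

Put $\tilde V=\{\varpi=0\}\subset\tilde{\mathcal V}$. The pair $(\tilde{\mathcal V},\tilde V)$ is plt [KM, 5.20], so $\tilde V$ is normal and klt. By (B) we have $\widehat{\operatorname{vol}}(\tilde q,\tilde V)>8n\ge16$, so $\tilde V$ is smooth at $\tilde q$.

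It follows that $\tilde{\mathcal V}$ is smooth at $\tilde q$, and that the invariant function $\varpi$ extends to local coordinates $\varpi,x_1,x_2,x_3$ that are $\mu_n$-eigenfunctions. The curve $x_1=x_2=x_3=0$ is fixed pointwise. But the action is free where $\varpi\neq0$, a contradiction.

**Step 4: conclusion.** The line bundle $\mathcal H|_V$ is ample of degree $1$, and it has at least four independent sections by semicontinuity. These properties characterize $(\mathbb P^3,\mathcal O(1))$ [KO, Theorem 1.1]. By cohomology and base change, the sections of $\mathcal H$ give an isomorphism $\mathcal V\cong\mathbb P^3\times T$. ∎

**Proposition 4.** *Let $b:T^\circ\to P$ be a family in which the $C_b$ are smooth curves. Suppose that the family $X_b$ extends to a $\mathbb Q$-Gorenstein family $\mathcal X\to T$ of $\mathbb Q$-Fano threefolds with K-semistable central fibre $X$. Then there is $g\in G(\mathbb C(T))$ such that $X\cong X_{b_0}$, where $b_0\in P$ is the limit of $gb$ at $0$.*

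*Proof.* Choose coordinates on $\mathbb P^3$ as in Proposition 3. Choose a basis $Q_0,Q_1$ of the pencil that is regular and linearly independent at $0$. These choices define $g$ and $b_0$. Let $W$ be the limit pencil and $p$ the limit point.

Lemma 2 applies to $V=\mathbb P^3$. The space $R_m$ consists of the values at $0$ of those forms of degree $4m$ over $T$ that are anticanonical sections of $\mathcal X$ over $T^\circ$. The condition is that they have multiplicity at least $m$ along the curve and at least $2m$ at the marked point.

Let $U$ be the space of linear forms vanishing at $p$, and $S_k$ the space of all forms of degree $k$. Lifting each factor to $T$ shows that
$$W^mU^mS_m\subset R_m.\tag{2}$$

**Claim.** *The pencil $W\subset H^0(\mathrm{Bl}_p\mathbb P^3,H_2+H_3)$ has no fixed divisor.*

Suppose that $E$ is a fixed prime divisor, and put $\alpha=A_{\mathbb P^3}(E)$. There are two possibilities.

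- $E$ is the transform of a plane $\{x=0\}$. Then $\alpha=1$, and $x$ divides every member of $W$.
- $E=F$. Then $\alpha=3$, and every member of $W$ is singular at $p$. In this case choose any $0\ne x\in U$.

In both cases every element of $R_m$ has order at least $(\alpha-1)m$ along $E$. For $E=F$ this is the semicontinuity of multiplicity. So
$$\nu_E(u)=28\qquad(0\le u\le\alpha-1).\tag{3}$$
Let $0<r\le1$ be rational. By (2), $R_m$ contains $x^{(1-r)m}\,W^mU^mS_{rm}$. In both cases, the elements of this subspace have order at least $(\alpha+1-r)m$ along $E$.

We estimate its dimension. The moving part of $W$ has class $N=iH_3-jF$ with $i\ge1$ and $j\le i$. So $N-H_2=(i-1)H_2+(i-j)F$ is effective. The graph of the pencil is a prime divisor $\Gamma\subset Z_p$ of class $H_1+N$.

Consider the ample class $D=H_1+H_2+rH_3$. Substituting $(u_0,u_1)=(Q_1,-Q_0)$ maps $H^0(Z_p,mD)$ onto $W^mU^mS_{rm}$, and the kernel consists of the sections vanishing on $\Gamma$. By Serre vanishing, the image has dimension $(D^3\cdot\Gamma)\,m^3/6+O(m^2)$. Hence
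$$\nu_E(\alpha+1-r)\ \ge\ D^3\cdot(H_1+N)\ \ge\ D^3\cdot(H_1+H_2)=r(r+3)^2.\tag{4}$$

In particular $\nu_E(\alpha-1)=28$ and $\nu_E(\alpha)\ge16$. Put $A=28^{1/3}$ and $B=16^{1/3}$. Concavity of $\nu_E^{1/3}$ and the AM–GM inequality give
$$\int_{\alpha-1}^{\alpha}\nu_E\ \ge\ \frac{A^3+A^2B+AB^2+B^3}{4}\ \ge\ \frac{44+2\sqrt{448}}4\ >\ \frac{86}4 .$$
By (4),
$$\int_\alpha^{\alpha+1}\nu_E\ \ge\ \int_0^1r(r+3)^2\,dr=\frac{27}4 .$$
Together with (3), these give
$$\int_0^\infty\nu_E\ >\ 28(\alpha-1)+\frac{113}4\ >\ 28\alpha .$$
This contradicts (1) and proves the claim.

By the claim, $X_{b_0}$ is the graph of $W$, so it is integral. Let $\mathcal X'\to T$ be the family of hypersurfaces defined by $gb$. Its total space is Cohen–Macaulay and regular in codimension one, hence normal.

Both $\mathcal X$ and $\mathcal X'$ are isomorphic to $\mathbb P^3\times T$ at the generic points of their central fibres, and they agree over $T^\circ$. So they are isomorphic in codimension one. Both have relatively ample anticanonical divisor, so they are the Proj of the same ring. Thus $X\cong X_{b_0}$. ∎

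## 4. The GIT quotients

Let $\hat P$ be the space of triples $(Q_0,Q_1,p)$ with $p\in\mathbb C^4\setminus\{0\}$ and $Q_0(p)=Q_1(p)=0$. Sections of $n\xi+k\eta$ on $P$ are the regular functions on $\hat P$ of bidegree $(n,k)$ in $(Q,p)$.

The differentials $dQ_i(p)$ vanish on $p$. So there is a vector $v$, unique modulo $p$, such that
$$\det(\,\cdot\,,\,\cdot\,,v,p)=dQ_1(p)\wedge dQ_0(p).$$
Both differentials vanish on $v$, so the values $Q_i(v)$ are well defined. Put
$$f(u_0,u_1)=\tfrac14\det\operatorname{Hess}(u_0Q_0+u_1Q_1),\qquad \tau=\big(-Q_1(v),\,Q_0(v)\big)\in\mathbb C^2.$$
The binary quartic $f$ and the vector $\tau$ are regular on $\hat P$, of bidegrees $(4,0)$ and $(5,2)$. They are $\mathrm{SL}_4$-invariant and $\mathrm{SL}_2$-equivariant. We have $\tau\ne0$ exactly when $C_b$ is a smooth curve near $p$ and does not contain its tangent line at $p$.

**Lemma 5.** *A triple with $\tau=(0,1)$ is $\mathrm{SL}_4$-equivalent to one of the form*
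$$Q_0=z^2-xw-a_2x^2-a_3xy-a_4y^2,\qquad Q_1=yw-2axz-a_1x^2,\qquad p=(0,0,0,1).\tag{5}$$
*Conversely, (5) has $\tau=(0,1)$ and*
$$f=a^2u_1^4+a_1u_0u_1^3+a_2u_0^2u_1^2+a_3u_0^3u_1+a_4u_0^4 .$$

*Proof.* Put $x=-dQ_0(p)$ and $y=dQ_1(p)$. Complete these to coordinates $x,y,z,w$ in which $v$ and $p$ are the last two basis vectors. The coordinates are unimodular by the definition of $v$.

Now $Q_0=-xw+q_0(x,y,z)$ and $Q_1=yw+q_1(x,y,z)$. The coefficient of $z^2$ is $1$ in $q_0$ and $0$ in $q_1$. Make three substitutions in turn:

- add a multiple of $z$ to $w$, to remove $yz$ from $Q_1$;
- add a linear form in $x,y$ to $z$, to remove $xz$ and $yz$ from $Q_0$;
- add a linear form in $x,y$ to $w$, to remove $xy$ and $y^2$ from $Q_1$.

This gives (5). For (5) we have $v=(0,0,1,0)$, and expanding the determinant gives $f$. ∎

Let $\mathbb P^4$ be the space of binary quartics, and put $M'(s)=(\mathbb P^4\times\mathbb P^1)/\!/_{\mathcal O(1,s)}\mathrm{SL}_2$.

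**Proposition 6.** *Let $s\ge0$ be rational, and put $t=2s/(4+5s)$. Then $(f,\tau)$ induces an isomorphism $M(t)\cong M'(s)$. For $s>0$, a point $b$ is $t$-semistable if and only if $f\neq0$, $\tau\ne0$, and $([f],[\tau])$ is $s$-semistable. The $G$-orbits in $\{f\ne0,\ \tau\ne0\}\subset P$ correspond bijectively to the $\mathrm{SL}_2$-orbits in $\mathbb P^4\times\mathbb P^1$.*

*Proof.* By Lemma 5, every pair $(f,\tau)$ with $\tau\neq0$ occurs. The quartic $f$ determines (5) up to the sign of $a$, and the substitution $z\mapsto-z$ changes this sign. Rescaling $Q$ and $p$ rescales $f$ and $\tau$ by arbitrary factors. This proves the statement about orbits.

Pullback by $(f,\tau)$ embeds the $\mathrm{SL}_2$-invariants of bidegree $(i,j)$ in the $\mathrm{SL}_2\times\mathrm{SL}_4$-invariants of bidegree $(n,k)=(4i+5j,\,2j)$. The other statements follow once we show that it is onto.

Let $\Phi$ be an invariant of bidegree $(n,k)$, and let $\zeta^4=-1$. Applying $\zeta\cdot\operatorname{diag}(1,1,-1,1)\in\mathrm{SL}_4$ to (5) gives $\Phi(a)=\zeta^{k-2n}\Phi(-a)$. Since $2n-k=8(i+j)$, the restriction of $\Phi$ to the triples (5) is even in $a$. So on the locus $\tau=(0,1)$ we have $\Phi=\varphi_0(f)$ for a polynomial $\varphi_0$.

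The stabilizer of $(0,1)$ in $\mathrm{SL}_2$ preserves this locus, so it fixes $\varphi_0$. Hence $\varphi_0$ extends to an $\mathrm{SL}_2$-invariant regular function $\varphi(f,\tau)$ on $\mathbb C^5\times(\mathbb C^2\setminus\{0\})$. This is a polynomial, because the omitted set has codimension two. Finally, $\Phi=\varphi(f,\tau)$ holds on the dense set $\tau\ne0$, and so everywhere. ∎

The values $s=0,\ \frac{20}{17},\ 2,\ 4$ correspond to $t=0,\ \frac5{21},\ \frac27,\ \frac13$.

By the Hilbert–Mumford criterion for $\mathrm{SL}_2$, the pair $(f,\tau)$ is $s$-semistable if and only if every point of $\mathbb P^1$ has weight at most $2+s/2$ in the divisor $\operatorname{div}f+s[\tau]$. It is stable if and only if all these inequalities are strict. This gives the following table.

| $s$ | allowed multiplicity of a root of $f$ | allowed multiplicity of $f$ at $\tau$ | semistable = stable |
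|---|---|---|---|
| $0<s<2$ | $\le2$ | $\le1$ | yes |
| $s=2$ | $\le3$ | $\le1$ | no |
| $2<s<4$ | $\le3$ | $0$ | yes |
| $s=4$ | $\le4$ | $0$ | no |

Let $P^{\rm st}\subset P$ be the semistable locus for $0<t<\frac27$. By Proposition 6 and the first row, each fibre of $P^{\rm st}\to M(\frac5{21})$ is a single orbit. The fibres have dimension at least $20-2=\dim G$, so all stabilizers are finite.

**Lemma 7.** *A point $b$ lies in $P^{\rm st}$ if and only if $(C_b,p)$ satisfies $(*)$. In that case $p$ is an inflection point if and only if $f(\tau)=0$.*

*Proof.* Both conditions imply $\tau\neq0$, so we may assume (5). If $a=a_1=0$, then $f$ vanishes at least doubly at $\tau$, and $C_b$ contains the smooth conic $\{y=Q_0=0\}$ through $p$. So both conditions fail.

Suppose that $(a,a_1)\neq(0,0)$, so that $f$ vanishes at most simply at $\tau$. Then $Q_1$ cuts out on this conic a divisor $3p+p'$, and $p'=p$ exactly when $a=0$. Thus $C_b$ is a curve, it is smooth along $y=0$, and $y=0$ is its osculating plane at $p$. Since $f(\tau)=a^2$, the last assertion follows.

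On the chart $y=1$, eliminating $w$ identifies $C_b$ with the plane curve
$$(z-ax^2)^2=f(1,x).$$
So $C_b$ has at worst nodes if and only if all roots of $f$ have multiplicity at most $2$.

In that case $C_b$ is integral unless $f(1,x)=h(x)^2$, where $h=ax^2+\cdots$ has two distinct roots. If $f(1,x)=h(x)^2$, the component $z=ax^2-h$ is a line and the component $z=ax^2+h$ is a twisted cubic through $p$. They meet in two nodes. ∎

**The wall-crossing diagram.** The maps in the diagram are induced by inclusions of semistable loci, so we can compute them on the spaces $M'(s)$.

- We have $M'(0)=\mathbb P^4/\!/\mathrm{SL}_2\cong\mathbb P^1$. A general fibre of $\phi$ is the quotient of the line of $\tau$'s by the finite stabilizer of $f$. So it is $\mathbb P^1$.
- At $s=2$, a strictly semistable configuration has a point of weight $3$. It degenerates to the configuration with one triple root and a simple root at $\tau$. So all such configurations map to one point $o\in M'(2)$. Both $\iota$ and $\psi$ are isomorphisms away from $o$.
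- The fibre $\iota^{-1}(o)$ is the curve $f(\tau)=0$. By Lemma 7, this is the curve of inflection points.
- The fibre $\psi^{-1}(o)$ consists of the configurations in which a triple root, a simple root and $\tau$ are three distinct points. These form one orbit. So $\psi$ is a bijective birational morphism of normal projective varieties, hence an isomorphism.
- At $s=4$, every semistable configuration degenerates to a quadruple root distinct from $\tau$. So $M'(4)$ is a point.

## 5. Proof of the Theorem

Let $b\in P^{\rm st}$. By Lemma 7, $X_b$ is the blow-up of $\mathrm{Bl}_p\mathbb P^3$ along a curve isomorphic to $C_b$, which has at worst nodes. Blowing up the ideal $(x,yz)$ of a node produces one ordinary double point. So $X_b$ is a Fano threefold with at worst ordinary double points. Also $X_b=\mathrm{Bl}_{\ell_p}Y_b$, and $Y_b$ is smooth along $\ell_p$.

**Lemma 8.** *Let $b,b'\in P^{\rm st}$.*

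*(i) Every isomorphism $X_b\to X_{b'}$ is induced by a unique $g\in G$ with $gb=b'$.*

*(ii) The natural map from $|L|$ at $b$ to the deformation functor of $X_b$ is formally smooth.*

*Proof.* (i) The Lefschetz theorem [La, Theorem 3.1.17] and the vanishing of $H^{>0}(\mathcal O_{X_b})$ show that $H_1,H_2,H_3$ form a basis of $\operatorname{Pic}X_b$. The dual basis is represented by curves on $X_b$:

- a fibre $\mathbb P^1\times\{c\}$, with $c\in C_b\setminus\{p\}$;
- a line in $\{u\}\times F$, for $u\in\mathbb P^1$;
- the transform of a line through $p$ on the quadric $u_0Q_0+u_1Q_1=0$.

So the $H_i$ generate the nef cone. They are distinguished by their Iitaka dimensions $1,2,3$, so an isomorphism preserves each of them. The projections to $\mathbb P^1$ and $\mathbb P^3$ are surjective with connected fibres. Hence the isomorphism induces a unique $g\in G$, and $gY_b=Y_{b'}$. Finally, $g$ respects the marked points, because $p$ is the image of the curves on which $H_1$ and $H_3$ have degree zero.

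(ii) Write $Z=Z_p$, so that $T_Z=\Omega^3_Z(2L)$. On a smooth projective toric variety, $\Omega^j$ twisted by an ample line bundle has no higher cohomology [CLS, Theorem 9.3.1]. Thus $H^1(T_Z)=H^2(T_Z(-L))=0$, and so $H^1(T_Z|_{X_b})=0$. The embedding in $Z$ therefore extends along every small extension of infinitesimal deformations of $X_b$. Its image is a family of divisors in $|L|$, since $H^1(\mathcal O_Z)=0$. ∎

We finish with the usual continuity argument.

**Every $X_b$ with $b\in P^{\rm st}$ is K-semistable.** By (E) and openness, there is a pointed curve in $P^{\rm st}$ through $b$ whose other members are smooth and K-semistable. By (C), after a finite base change it has a K-semistable limit. By Proposition 4, this limit is $X_{b_0}$, where $b_0$ is the limit of a $G$-translate of the curve. By Lemma 1, $b_0\in P^{\rm st}$. Since $M(\frac5{21})$ is separated, $b$ and $b_0$ have the same image in it. So they lie in one orbit, and $X_b\cong X_{b_0}$.

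We obtain a morphism
$$j:[P^{\rm st}/G]\longrightarrow\mathcal M^K_{3,28}.$$

**The morphism $j$ is an open and closed immersion.** It is smooth by Lemma 8(ii). It is injective on isomorphism classes and bijective on automorphism groups by Lemma 8(i). So it is an open immersion.

A point in the closure of its image is the central fibre of a family over a curve whose other fibres are smooth threefolds $X_b$. After a finite base change, the punctured curve lifts to $P^{\rm st}$. By Proposition 4 and Lemma 1, the central fibre is $X_{b_0}$ for some $b_0\in P^{\rm st}$. So the image is closed.

**Conclusion.** Since $P^{\rm st}$ is irreducible, $\mathcal M^K_{3.11}\cong[P^{\rm st}/G]$, and this is a connected component of $\mathcal M^K_{3,28}$. It is smooth with finite stabilizers, hence Deligne–Mumford. Its good moduli space is $M(\frac5{21})$, which is therefore normal with quotient singularities. Together with §4, this proves parts 2 and 3.

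The component is closed under specialization, and all its members have finite automorphism group. By (C), they are all K-stable. With the description of $X_b$ at the start of this section, this proves part 1.

For part 4, suppose first that the quadrics defining $C$ are not both singular at $p$. Then $\mathrm{Bl}_{\ell_p}\mathrm{Bl}_C\mathbb P^3=X_b$. If it is K-semistable, then $(*)$ holds by Lemmas 1 and 7. Conversely, if $(*)$ holds, then $b\in P^{\rm st}$, so $X_b$ is K-stable with at worst ordinary double points.

If both quadrics are singular at $p$, then $(*)$ fails, and the blow-up is a divisor of class $H_1+2H_2$ in $Z_p$. Its anticanonical class $H_1+2H_3$ has degree zero on its curves in $\{u\}\times F$. So it is not Fano, and in particular it is not a K-semistable Fano variety. ∎
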